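\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the structure theorem\\ for graphs with no large theta graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theta graph $\theta_{a,b,c}$ is the union of three independent paths of lengths $a$, $b$, $c$ with the same two ends. Ding and Marshall proved that the $2$-connected weighted graphs with no large $\theta_{t,t,t}$ are those obtained from certain plane graphs by $2$-, $3$-, and $4$-summing graphs of bounded path length and bounded edge weight. We give a short proof of this theorem, with explicit bounds. It uses only Menger's theorem, its fan version, and two classical facts about planar graphs.
\end{abstract}

\section{Introduction}

Graphs are finite. Parallel edges are allowed and loops are not. We follow \cite{diestel} for standard terms.

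A \textit{theta} is the union of three independent paths, its \textit{branches}, with the same two ends. Ding and Marshall \cite{DM} determined the structure of graphs in which no theta has three long branches. A $2$-connected graph of this kind consists of a plane graph, whose long paths cannot stay away from the outer cycle, with pieces of bounded path length attached to its edges and small faces. Their theorem is stated for weighted graphs, and in that form it contains the theorem of Chakravarti and Robertson \cite{CR} on three edges that lie in no common bond.

The proof in \cite{DM}, the only earlier one we know, starts from a theorem on unavoidable wheel minors \cite{DDW}. It continues with a Ramsey-type analysis of the bridges of a wheel, and it needs an extension of the crossed paths theorem of Robertson and Seymour \cite{RS} to partially specified cycles. We prove the same theorem without these three ingredients.

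The main idea is to cut off a piece along a $3$-cut only when the piece contains two disjoint connected sets, each adjacent to all three vertices of the cut. We call such a piece a knot. There are enough knots to account for all nonplanarity. At the same time, once the planar remainder has a large face, a long path or a heavy edge inside a knot produces a long theta directly. The large face comes either from three heavy edges or from a breadth-first search tree and Menger's theorem. Finally, we measure pieces in a way that is preserved by the relevant $2$-sums, so that one induction handles all $2$-separations.

Several steps are adapted from earlier work. Lemma~\ref{lem:knot} is essentially the three-vertex case of the tripod theorem \cite[(2.4)]{RS}, and we include a direct proof. Tripods with trivial legs are used in \cite[Lemma 7.7]{DM} to keep heavy edges out of the pieces. That lemma is the closest precursor of Lemmas~\ref{lem:planetorso} and~\ref{lem:spoke}. Lemma~\ref{lem:ring} is a version of \cite[Lemma 8.2]{DM} with a different proof. From \cite{DM} we also take the argument for Lemma~\ref{lem:large}(a), the base graph for two heavy edges, the replacement of one side of a $2$-separation by a weighted edge, the gluing of base graphs along heavy edges, and the plan of the proof of Lemma~\ref{lem:converse}.

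Section 2 states the theorem and the classical results we use. Section 3 concerns long paths, Section 4 introduces knots, and Section 5 bounds weights in the presence of a large face. Section 6 settles the $3$-connected case and Section 7 finishes the proof.

\section{Statement of the main theorem}

A graph is \textit{$2$-connected} if its underlying simple graph is $2$-connected, or if it has two vertices and at least two edges. We call a graph \textit{$3$-connected} if it is simple, has at least three vertices, and has no cut of size at most two. Thus $K_3$ is included. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. An \textit{$X$-path} is a path with two distinct ends in $X$ and no other vertex in $X$. For a subgraph $H$, an \textit{$H$-path} is a $V(H)$-path with no edge in $H$. In a $2$-connected graph, every edge lies on an $X$-path whenever $|X|\ge2$.

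A \textit{weighted graph} has a positive integer weight on each edge, and the weight of a subgraph is the total weight of its edges. A weighted graph is \textit{$\theta_{t,t,t}$-free} if each theta in it has a branch of weight less than $t$.

The following classes are defined in \cite{DM} for integers $r,s\ge2$. The class $\mathcal L_{r,s}$ consists of the $2$-connected weighted graphs with no path of length $s$ and with all edge weights less than $r$. The class $\mathcal P_r$ consists of the $2$-connected weighted plane graphs, with outer cycle $C$ say, in which all $C$-paths have weight less than $2r$ and all edges not on $C$ have weight less than $r$. A \textit{rectangle} is a $4$-cycle $x_1x_2x_3x_4x_1$ that bounds an inner face and has $x_1x_2,x_3x_4\in E(C)$.

To \textit{$2$-sum} two disjoint graphs, identify an edge of one with an edge of the other and delete this edge. To \textit{$k$-sum} them for $k=3,4$, identify two $k$-cycles and delete their edges. Surviving edges keep their weights. The class $\Phi(\mathcal L_{r,s},\mathcal P_r)$ consists of the $2$-connected weighted graphs that arise from a \textit{base graph} in $\mathcal P_r$ by summing members of $\mathcal L_{r,s}$ to some of its edges, inner facial triangles, and rectangles. We call these members the \textit{summands}. The \textit{attachments} of a summand are the vertices of its summing edge or cycle. Since a sum deletes the edges it uses, different summands use disjoint sets of edges of the base graph.

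\begin{theorem}[Ding and Marshall {\cite[Theorem 2.1]{DM}}]\label{thm:main}
There are functions $t(r,s)$ and $s(t)$ with the following properties.
\begin{itemize}
\item[(a)] For $r,s\ge2$ and $t=t(r,s)$, every member of $\Phi(\mathcal L_{r,s},\mathcal P_r)$ is $\theta_{t,t,t}$-free.
\item[(b)] For $t\ge2$, every $2$-connected $\theta_{t,t,t}$-free weighted graph is in $\Phi(\mathcal L_{t,s(t)},\mathcal P_t)$.
\end{itemize}
\end{theorem}

We obtain $t(r,s)=9r^3s$ and $s(t)=(4t)^{6t+2}$. Neither value has been optimized.

Besides Menger's theorem we use the three facts below. A \textit{$k$-fan} from a vertex $v$ to a set $S\not\ni v$ consists of $k$ paths from $v$ to $S$, disjoint except at $v$, each meeting $S$ only in its end.
\begin{itemize}
\item[(F1)] (Perfect \cite{perfect}.) In a $3$-connected graph, if $|S|\ge3$ and $v\notin S$, then there is a $3$-fan from $v$ to $S$. It can be chosen so that its ends include the ends of any given $2$-fan from $v$ to $S$.
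\item[(F2)] (Kuratowski's theorem, in the form due to Wagner \cite{wagner} and Hall \cite{hall}.) Every $3$-connected nonplanar graph other than $K_5$ contains a subdivision of $K_{3,3}$.
\item[(F3)] (Tutte \cite{tutte}; see \cite[Section 4.2]{diestel}.) Each face of a $3$-connected plane graph $G$ is bounded by an induced cycle $C$ such that $G-V(C)$ is connected or empty. Consequently any vertex of $C$ is joined to any vertex off $C$ by a path that meets $C$ only in its first vertex.
\end{itemize}

From now on $t\ge2$ is fixed. An edge is \textit{heavy}, and a path is \textit{long}, if its weight is at least $t$. Other paths are \textit{short}. A theta is \textit{long} if all its branches are long. If disjoint connected vertex sets $A,B$ are joined by three long $A$--$B$ paths with disjoint interiors, then these paths extend inside $A$ and $B$ to a long theta.

\section{Graphs with a long path}

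This section has two lemmas. The first is a rooted form of Dirac's observation \cite{dirac} that a $2$-connected graph with a long path has a long cycle.

\begin{lemma}\label{lem:dirac}
Let $X$ be a set of at least two vertices in a $2$-connected graph $G$. If every $X$-path has length at most $m$, then every path of $G-X$ has at most $2m^2$ vertices.
\end{lemma}

\begin{proof}
Let $P$ be a path of $G-X$. Choose an $X$-path through each end of $P$, and let $K$ be their union. The vertices of $K$ cut $P$ into fewer than $2m$ subpaths. Let $p,q$ be the ends of one of them. Each of $p,q$ has a $2$-fan to $X$ in $K$, so no single vertex separates $\{p,q\}$ from $X$ in $K$. Hence $K$ has two disjoint paths from $\{p,q\}$ to $X$. They extend the subpath to an $X$-path, so the subpath has length at most $m$.
\end{proof}

The second lemma shows that a very long path forces the graph to be arranged like a wheel.

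\begin{lemma}\label{lem:ring}
Let $G$ be a $3$-connected $\theta_{t,t,t}$-free weighted graph with a path of length $(4t)^{3t}$. Then there are distinct vertices $h,v_1,\dots,v_{4t}$ and sets $V_1,\dots,V_{4t}$ such that $G=\bigcup_i G[V_i]$, and the vertices that $V_i$ shares with the other sets are exactly $h,v_i,v_{i+1}$ (indices modulo $4t$).
\end{lemma}

\begin{proof}
Let $P$ be the given path and put $n=2t\cdot4t(t+2)$, so that $2n\le(4t)^3$. Any two vertices are joined by three independent paths, one of which is short. Hence a breadth-first search tree of $G$ has depth less than $t$. Consider its smallest subtree containing the root and $V(P)$. This has more than $(2n)^t$ vertices, so some vertex $h$ has at least $2n$ children in it. Descending from each child until we first meet $P$ gives a $2n$-fan from $h$ to $P-h$. Some $n$ of its paths end in the same component of $P-h$.

Cut this component into $n$ consecutive disjoint subpaths, each containing one of these ends, and add to each the interior of its fan path. We obtain disjoint connected sets $F_1,\dots,F_n$ in $G-h$, each adjacent to $h$, with $F_i$ adjacent to $F_{i+1}$ for $i<n$. As $G-h$ is connected, we may enlarge them so that they partition $V(G-h)$.

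Suppose an edge joins $F_i$ to $F_j$, where $j>i+2t$. Then $F_i\cup F_j$ is connected. It is joined to $h$ by a long path through $F_{i+1},\dots,F_{i+t}$ and by another through $F_{j-1},\dots,F_{j-t}$. If $i>t$, there is a third through $F_{i-1},\dots,F_{i-t}$, which gives a long theta. Thus $i\le t$, and symmetrically $j>n-t$. Merge $F_1,\dots,F_n$ into consecutive \textit{sectors} of $2t$ sets each. We have shown that two sectors are adjacent only if they are cyclically consecutive.

Divide the sectors into $4t$ consecutive groups of $t+2$. Let $D_0,\dots,D_{t+1}$ be the sectors of the $i$th group, and put $J=G[D_0\cup\dots\cup D_t]$. Every $D_0$--$D_t$ path in $J$ is long. A further long path, with interior outside $J$, runs from $D_t$ through all $2t$ sets of $D_{t+1}$ to $h$ and then to $D_0$. So $J$ does not have two disjoint $D_0$--$D_t$ paths. By Menger's theorem, $J=G[L_i]\cup G[R_i]$ for some sets $L_i\supseteq D_0$ and $R_i\supseteq D_t$ with a single common vertex $v_i$. The sets $V_i=R_i\cup D_{t+1}\cup L_{i+1}\cup\{h\}$ are as required.
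\end{proof}

\section{Planar drawings versus knots}

A \textit{claw} is a subdivision of $K_{1,3}$. A vertex set $U$ of a $3$-connected graph $G$ is a \textit{knot} if $|N(U)|=3$ and $U$ contains two disjoint connected sets, each adjacent to all three vertices of $N(U)$. The second condition is equivalent to the existence of two claws that have $N(U)$ as their set of leaves and are otherwise disjoint and contained in $U$. We do not require $U$ to be connected.

Let $\mathcal U$ be a family of disjoint knots with no edges between them. Its \textit{torso} is obtained from $G$ by deleting every $U\in\mathcal U$ and adding the missing edges that make each $N(U)$ a triangle. The added edges are \textit{virtual}, and they have weight $1$ when $G$ is weighted. A \textit{plane torso} of $G$ is a torso drawn in the plane so that the triangles $N(U)$ bound inner faces, a different face for each $U\in\mathcal U$.

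\begin{lemma}\label{lem:torso}
Let $G^*$ be a torso of a $3$-connected graph $G$.
\begin{itemize}
\item[(a)] $G^*$ is $3$-connected.
\item[(b)] If a subgraph of $G^*$ has no triangle of virtual edges, then its virtual edges can be replaced by paths of $G$ with disjoint interiors. The interior of the path replacing $xy$ lies in a knot $U\in\mathcal U$ with $x,y\in N(U)$.
\item[(c)] If $G$ is weighted and $\theta_{t,t,t}$-free, then so is $G^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $N(U)$ is a triangle of $G^*$, so $G^*$ has at least three vertices and every cut of $G^*$ is a cut of $G$. This gives (a). For (b), assign each virtual edge $xy$ of the subgraph to a knot $U$ with $x,y\in N(U)$. A knot receives at most two edges, and we route them through different claws. Every cycle in a long theta has weight at least $4$, so (c) follows from (b).
\end{proof}

\begin{lemma}\label{lem:knot}
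Let $Z$ be a triangle of a $3$-connected graph $G$. Then $G$ has a plane drawing with outer cycle $Z$, or a knot disjoint from $Z$.
\end{lemma}

\begin{proof}
Add a vertex $v$ adjacent to the three vertices of $Z$. The resulting graph $G^+$ is $3$-connected. If it is planar, then by (F3) the face of $G$ containing $v$ is bounded by $Z$, and we are done. Otherwise $G^+$ contains a subdivision $K$ of $K_{3,3}$, by (F2). Choose $K$ to contain $v$ if possible. Its \textit{branches} are the nine paths that replace edges.

We first find disjoint connected sets $A_1,A_2,S_1,S_2,S_3$ in $G$ such that each $S_i$ meets $Z$ and is adjacent to both $A_1$ and $A_2$. If $v$ has degree three in $K$, then $K-v$ provides them. Otherwise we use (F1) to choose a $3$-fan from $v$ to a subgraph $K'$ of $K$, as follows.
\begin{itemize}
\item If $v$ is interior to a branch $R$, let $K'$ be $K$ without the interior of $R$. Choose the fan so that two of its ends are the ends of $R$.
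\item If $v\notin K$, let $K'=K$ and choose any fan. No branch contains two of its ends, since otherwise we could reroute that branch through $v$.
\end{itemize}
Cutting each branch of $K'$ at one edge divides $V(K')$ into six connected sets. We can do this so that the ends of the fan lie in different sets. In the first case, this is because every other branch has an end outside $R$. In the second, the branches with a fan end in their interior correspond to a forest in $K_{3,3}$, so we can assign distinct ends to them, and none of these is a fan end.

Add each fan path, without $v$, to the set containing its end. Name the sets $A_1,A_2,A_3$ and $S_1,S_2,S_3$ according to the sides of $K_{3,3}$, so that the fan ends lie in $S_1$, $S_2$, and $A_3\cup S_3$. The missing branch $R$, if there is one, joins $A_3$ to $S_1$ or $S_2$. So replacing $S_3$ by $A_3\cup S_3$ gives the five sets we wanted.

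Now choose five such sets with $U=A_1\cup A_2$ maximal. Each $S_i$ contains exactly one vertex $z_i$ of $Z$, so $U$ is disjoint from $Z$. By maximality $N(U)\subseteq S_1\cup S_2\cup S_3$. Suppose $S_i$ contains two vertices of $N(U)$. Then it contains distinct vertices $a_1,a_2$ adjacent to $A_1,A_2$, respectively. Root a spanning tree of $G[S_i]$ at $z_i$. By symmetry, assume $a_2$ is not an ancestor of $a_1$. Move $a_2$ and its descendants into $A_2$. The rest of $S_i$ is connected, contains $z_i$ and $a_1$, and is adjacent to $a_2$, contrary to maximality. Thus each $S_i$ contains exactly one vertex of $N(U)$, and $U$ is a knot.
\end{proof}

\begin{lemma}\label{lem:planetorso}
Let $Z$ be a triangle of a $3$-connected graph $G$. Then $G$ has a plane torso with outer cycle $Z$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. By Lemma~\ref{lem:knot} we may assume that some knot is disjoint from $Z$. Let $U$ be a maximal such knot, and let $G'$ be the torso of $\{U\}$. By induction $G'$ has a plane torso $G^*$ with outer cycle $Z$, given by a family $\mathcal U'$.

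If some $W\in\mathcal U'$ meets $N_G(U)$, then $N_G(U\cup W)=N_{G'}(W)$. The union of the two claws of $W$ has no triangle, so Lemma~\ref{lem:torso}(b) shows that $U\cup W$ is a knot of $G$. This contradicts maximality. Hence the members of $\mathcal U'$ avoid $N_G(U)$. They are therefore knots of $G$ with no edges to $U$, and $G^*$ is the torso of $\mathcal U'\cup\{U\}$ in $G$.

Let $I$ consist of the vertices drawn strictly inside the triangle $N_G(U)$, together with the vertices of all members of $\mathcal U'$ whose faces lie inside it. Then $N_G(I)\subseteq N_G(U)$, so $U\cup I$ is a knot disjoint from $Z$. Thus $I=\emptyset$. As $G^*$ is simple, $N_G(U)$ bounds an inner face, and this face belongs to no member of $\mathcal U'$.
\end{proof}

\section{Weighted graphs}

Here we show that a plane torso with a large outer cycle satisfies all the bounds we need. For a knot $U$, let $G_U$ be the subgraph formed by the edges with an end in $U$. Given a labeling $N(U)=\{h,y,z\}$, a \textit{spoke} is a path of $G_U$ that starts at $h$ and meets some $yz$-path of $G_U-h$ exactly in its last vertex. The last vertex may be $y$ or $z$.

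\begin{lemma}\label{lem:spoke}
Let $U$ be a knot of a $3$-connected weighted graph $G$, with $N(U)=\{h,y,z\}$. If all spokes are short, then $G_U$ has no heavy edge and all its $N(U)$-paths have weight less than $8t^2$.
\end{lemma}

\begin{proof}
Let $T_1,T_2$ be the two claws, let $T=T_1\cup T_2$, and let $R_i$ be the $yz$-path of $T_i$. The $hy$-path and the $hz$-path of $T_i$ are spokes ending on $R_{3-i}$. So $T$ has no heavy edge and has fewer than $4t$ edges.

We claim that a $T$-path $P$ of $G_U$ with ends $\{p,q\}\ne\{y,z\}$ lies in a spoke, and so is short. Suppose first that one claw, say $T_1$, contains both ends. Root $T_1$ at $h$, and name the ends so that $p\notin\{y,z\}$ and $q$ is not an ancestor of $p$. Go down $T_1$ from $h$ to $p$, follow $P$ to $q$, and go down $T_1$ to a leaf. This is a spoke ending on $R_2$. In the remaining case we may assume $p\in T_1-N(U)$ and $q\in T_2-N(U)$. Then follow $T_1$ from $h$ to $p$, follow $P$, and follow $T_2$ from $q$ until it first meets $R_2$. This proves the claim.

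Next let $P$ be a $T$-path of $G_U$ with ends $y,z$. It has an interior vertex, so $G-\{y,z\}$ has a path $Q$ from the interior of $P$ to $T$. Take $Q$ minimal. Then $Q\subseteq G_U$, and $P\cup Q$ is the union of two $T$-paths covered by the claim.

Thus every $T$-path of $G_U$ has weight less than $2t$ and has no heavy edge. Every edge of $G_U$ lies in $T$ or on such a path, so none is heavy. Finally, $V(T)$ cuts any $N(U)$-path of $G_U$ into fewer than $4t$ parts, each an edge of $T$ or a $T$-path.
\end{proof}

Call a cycle \textit{large} if it has at least $4t$ edges or at least two heavy edges. We need only the following immediate property.
\begin{itemize}
\item[$(*)$] If an arc of a large cycle is the union of at most two short paths, then some vertex divides the complementary arc into two long paths.
\end{itemize}

\begin{lemma}\label{lem:large}
Let $G$ be a $3$-connected $\theta_{t,t,t}$-free weighted graph. Suppose a family $\mathcal U$ gives a plane torso $G^*$ whose outer cycle $C$ is large. Then
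\begin{itemize}
\item[(a)] $G^*\in\mathcal P_t$;
\item[(b)] for each $U\in\mathcal U$, the graph $G_U$ has no heavy edge and all its $N(U)$-paths have weight less than $8t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torso}, $G^*$ is $3$-connected and $\theta_{t,t,t}$-free.

(a) Every edge off $C$ lies on a $C$-path, so it suffices to show that each $C$-path $P$ is the union of at most two short paths. Let $p,q$ be its ends. If both $pq$-arcs of $C$ are long, then $P$ is short. Otherwise, by $(*)$, a vertex $c$ divides one of the arcs into two long paths. By (F3), $P$ has an interior vertex, and some path $Q$ joins $c$ to an interior vertex $u$ of $P$ and otherwise avoids $C\cup P$. In the theta $C\cup Q\cup P[u,p]$, both branches on $C$ are long. So $P[u,p]$ is short, and likewise $P[u,q]$ is short.

(b) We find a labeling $N(U)=\{h,y,z\}$ and three paths of $G^*$ from a vertex $c$ to $h,y,z$, disjoint except at $c$, such that the paths to $y$ and $z$ are long. We allow $c=h$.

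Take disjoint, possibly trivial, paths $P_1,P_2,P_3$ from $N(U)$ to $C$, where $P_i$ meets $C$ only in its end $x_i$. The vertices $x_i$ divide $C$ into three arcs. If two of the arcs are long, let $c$ be their common end and use these two arcs together with $P_1,P_2,P_3$. Otherwise, by $(*)$, a vertex $c$ divides one arc into two long paths. Now $C$ is induced and has at least four vertices, so the triangle $N(U)$ has a vertex off $C$. By (F3) there is a path from $c$ to $P_1\cup P_2\cup P_3$ that meets $C$ only in $c$. Say it meets $P_1$ first, and continue it from there along $P_1$ to $N(U)$. The other two paths leave $c$ in opposite directions along $C$, run to $x_2$ and $x_3$, and follow $P_2$ and $P_3$.

A virtual edge with both ends in $N(U)$ could occur on our three paths only as the whole of a long path, which is impossible. So by Lemma~\ref{lem:torso}(b) there are three paths with the same properties in $G-U$. Any spoke and its $yz$-path form a theta with them, and the two branches not containing the spoke are long. Hence all spokes are short, and Lemma~\ref{lem:spoke} applies.
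\end{proof}

\section{$3$-connected $\theta_{t,t,t}$-free graphs}

Put $M=t(4t)^{3t}$. A summand with attachment set $X$ is \textit{light} if it is $2$-connected, has no heavy edge, and all its $X$-paths have weight at most $M$. Define the class $\Psi$ in the same way as $\Phi(\mathcal L_{t,s},\mathcal P_t)$, but with light summands in place of members of $\mathcal L_{t,s}$. This section proves the following.

\begin{theorem}\label{thm:3conn}
Every $3$-connected $\theta_{t,t,t}$-free weighted graph is in $\Psi$.
\end{theorem}

In view of Lemma~\ref{lem:large}, the task is to find a large outer cycle.

\begin{lemma}\label{lem:face}
Let $G$ be a $3$-connected $\theta_{t,t,t}$-free weighted graph with a path of length $(4t)^{3t}$ or with at least three heavy edges. Then $G$ has a plane torso whose outer cycle is large.
\end{lemma}

\begin{proof}
Suppose $G$ has such a path, and apply Lemma~\ref{lem:ring}. Form $H_i$ from $G[V_i]$ by making $Z_i=\{h,v_i,v_{i+1}\}$ a triangle. Every cut of $H_i$ is a cut of $G$, so $H_i$ is $3$-connected. By Lemma~\ref{lem:planetorso} it has a plane torso with outer cycle $Z_i$. The knots used avoid $Z_i$, so they are knots of $G$, and no edge joins knots from different graphs $H_i$. Place these drawings in the triangular faces of the wheel with hub $h$ and outer cycle $v_1\dots v_{4t}v_1$. Delete each wheel edge that is neither in $G$ nor in the triangle of a knot. The result is a plane torso of $G$ with $v_1,\dots,v_{4t}$ on its outer cycle.

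Now suppose $e_1,e_2,e_3$ are distinct heavy edges. Form $H$ from $G$ by adding a triangle $Z=z_1z_2z_3$ of new vertices and joining $z_i$ to both ends of $e_i$. Let $W\subseteq V(G)$ be nonempty. If $|N_G(W)|$ is $1$ or $2$, then $V(G)=W\cup N_G(W)$. So all three, or respectively at least two, of the edges $e_i$ have an end in $W$, and $|N_H(W)|\ge4$. It follows that $|N_H(W)|\ge3$ for every $W$, with equality only if $W=V(G)$ or $N_H(W)=N_G(W)$. In particular $H$ is $3$-connected.

If $V(G)$ were a knot of $H$, then $G$ would have two disjoint connected sets joined by $e_1,e_2,e_3$, and hence a long theta. So every knot of $H$ disjoint from $Z$ is a knot of $G$ with no neighbor in $Z$. Apply Lemma~\ref{lem:planetorso} to $H$ and $Z$, and delete $Z$ from the drawing. We obtain a plane torso of $G$ with both ends of each $e_i$ on its outer cycle. This cycle is induced, so it contains $e_1,e_2,e_3$.
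\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3conn}]
Let $G$ be the given graph. Suppose Lemma~\ref{lem:face} applies, and let $G^*$ be the plane torso it gives. Inside the face of each knot $U$, draw a triangle $\Delta_U$ on $N(U)$ with three new edges of weight $1$. Then delete the virtual edges. The resulting plane graph $G_0$ is a copy of $G^*$ with some extra inner edges of weight $1$, each parallel to an existing edge. So $G_0\in\mathcal P_t$ by Lemma~\ref{lem:large}(a). The $\Delta_U$ are edge-disjoint inner facial triangles of $G_0$, and $G$ is obtained by $3$-summing the graphs $G_U\cup\Delta_U$ to them. These summands are $2$-connected, because each vertex of $U$ has a $3$-fan to $N(U)$. They are light by Lemma~\ref{lem:large}(b).

Otherwise $G$ has no path of length $(4t)^{3t}$, and there are distinct edges $e,f$ such that no other edge is heavy. Let $D$ be a cycle of new edges of weight $1$ on the three or four ends of $e,f$, with one edge parallel to $e$ and one parallel to $f$. Draw $G_0=D+e+f$ with $e,f$ on its outer cycle and with $D$ bounding an inner face. Then $G_0\in\mathcal P_t$, and $D$ is an inner facial triangle or a rectangle. The graph $G$ is the sum over $D$ of $G_0$ and $(G\backslash\{e,f\})\cup D$. This summand contains a spanning copy of $G$, so it is $2$-connected. Each of its $V(D)$-paths is an edge of $D$ or a path of $G\backslash\{e,f\}$, so it is light.
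\end{proof}

\section{Proving the main theorem}

We treat the two parts of Theorem~\ref{thm:main} in order.

\begin{lemma}\label{lem:converse}
If $G\in\Phi(\mathcal L_{r,s},\mathcal P_r)$, then every theta $T$ in $G$ has a branch of weight less than $9r^3s$.
\end{lemma}

\begin{proof}
Let $G_0$ be the base graph and $C$ its outer cycle. We use induction on the number of $4$-sums. A path within one summand has weight less than $rs$, so we may assume that no summand contains a branch of $T$.

Suppose a summand $K$ is summed to a rectangle $x_1x_2x_3x_4x_1$ with $x_1x_2,x_3x_4\in E(C)$. The edges of $G$ outside $K$ fall into two sides $G'$ and $G''$, which meet the rest of $G$ only in $\{x_1,x_4\}$ and $\{x_2,x_3\}$, respectively. As no branch lies in $K$, we may assume that the edges of $T$ in $G'$ are not contained in a single branch. Whenever a theta is divided into two edge-disjoint parts with at most two common vertices, one part is edgeless or is a subpath of a branch. Hence the edges of $T$ outside $G'$, if there are any, form an $x_1x_4$-subpath $Q$ of a branch.

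Keep only the part of $G_0$ on the side of $G'$, together with the edge $x_1x_4$ of the rectangle. This edge is now on the outer cycle. Give it the weight of $Q$, if $Q$ exists. The new base graph is in $\mathcal P_r$. So $G'+x_1x_4$ is in $\Phi(\mathcal L_{r,s},\mathcal P_r)$, uses fewer $4$-sums, and has a theta with the same branch weights as $T$. Induction applies.

Now suppose there are no $4$-sums. Every cycle of $T$ contains a branch, so the edges of $T$ in any summand form a forest whose leaves are attachments. This forest is either a claw whose leaves are the three attachments, or a union of paths that join different pairs of attachments and have no attachment in their interiors. Draw each such claw in the corresponding face of $G_0$, and each such path along the corresponding summing edge. This draws $T$ in the closed disc bounded by $C$.

Some branch $P$ has its interior inside the cycle formed by the other two. So $P$ has no edge and no interior vertex on $C$. The interior vertices of $P$ that belong to $G_0$, taken in order, form a path of $G_0-V(C)$. By Lemma~\ref{lem:dirac} with $m=2r$, there are at most $8r^2$ of them. They cut $P$ into at most $8r^2+1$ parts. Each part is an edge of $G_0$ off $C$ or a path within one summand, so it has weight less than $rs$.
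\end{proof}

\begin{theorem}\label{thm:2conn}
Every $2$-connected $\theta_{t,t,t}$-free weighted graph $G$ is in $\Psi$.
\end{theorem}

\begin{proof}
We use induction on the number of edges. If there are at most three, then $G$ is a cycle or consists of three parallel edges, one of which is not heavy. In both cases $G$ can be drawn as a member of $\mathcal P_t$. So assume $G$ has at least four edges. By Theorem~\ref{thm:3conn} we may also assume that $G$ has parallel edges or a $2$-cut. Then $G$ is the union of edge-disjoint subgraphs $G_1,G_2$, each with at least two edges, that have exactly two common vertices $x,y$.

Form $G_i^+$ from $G_i$ by adding an edge $e_i=xy$ whose weight is the largest weight of an $xy$-path in $G_{3-i}$. Each $G_i^+$ is $2$-connected and has fewer edges than $G$. It is $\theta_{t,t,t}$-free, since $e_i$ can be replaced by that path. Hence $G_1^+,G_2^+\in\Psi$.

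Suppose one of the new edges, say $e_1$, is not heavy. Every edge of $G_2$ lies on an $xy$-path of $G_2$, so $G_2$ has no heavy edge. Let $K$ be $G_2$ with a new summing edge $xy$ of weight $1$. Then $K$ is light. If $e_1$ belongs to the base graph of $G_1^+$, we $2$-sum $K$ to $e_1$ as an additional summand. If $e_1$ belongs to a summand, with attachment set $X$ say, we replace that summand by its $2$-sum with $K$ over $e_1$. The new summand is still light: an $X$-path that uses edges of $G_2$ does so in a single $xy$-path, which weighs no more than $e_1$. In both cases $G\in\Psi$.

Suppose instead that $e_1$ and $e_2$ are heavy. Then $e_i$ lies on the outer cycle $C_i$ of the base graph of $G_i^+$. Draw the two base graphs on opposite sides of the identified edge $e_1=e_2$, and delete this edge. The resulting plane graph $G_0$ is $2$-connected and has outer cycle $C=(C_1\backslash e_1)\cup(C_2\backslash e_2)$. Every $C$-path is a $C_1$-path or a $C_2$-path, and no edge off $C$ is heavy, so $G_0\in\mathcal P_t$. No sum uses $e_i$, since $e_i$ survives in $G_i^+$. Hence all summing edges, inner facial triangles, and rectangles of the two base graphs remain so in $G_0$. Summing the old summands to them gives $G$.
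\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:converse} gives (a). For (b), let $P$ be a path in a light summand with attachment set $X$. Since $|X|\le4$, the graph $P-X$ has at most five components. Each has at most $2M^2$ vertices by Lemma~\ref{lem:dirac}. Thus $P$ has at most $10M^2+4$ vertices, which is less than $16M^2=(4t)^{6t+2}=s(t)$. So $\Psi\subseteq\Phi(\mathcal L_{t,s(t)},\mathcal P_t)$, and (b) follows from Theorem~\ref{thm:2conn}.
\end{proof}

\end{document}
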